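# Compressive Phase Retrieval with Constrained Sensing Vectors: A Correction and a Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Bahmani and Romberg proposed estimating a lifted $k$-sparse signal from $n$ nested quadratic measurements by trace minimization followed by entrywise $\ell_1$-minimization. Their main theorem bounds the Frobenius error by an absolute constant times $\varepsilon/\sqrt n$, where $\varepsilon$ is the noise level. We show that this theorem is false as stated. Under its assumptions the error can be of order $\sqrt k\,\varepsilon/\sqrt n$.

We give a short proof that this larger order is also an upper bound, so exact recovery from $O(k\log\frac{ed}{k})$ noiseless measurements remains valid. We also prove the claimed bound, under the original assumptions, for a variant whose second stage acts on a vector. The analysis of both stages is elementary and imports no recovery theorem.

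## 1 Introduction

### 1.1 Problem setting

Let $x^\star\in\mathbb R^d$ be $k$-sparse. In the model of Bahmani and Romberg [1], one knows $\Psi\in\mathbb R^{m\times d}$ and $w_1,\dots,w_n\in\mathbb R^m$, and observes $y_i=\langle w_i,\Psi x^\star\rangle^2+z_i$. Writing $X^\star=x^\star x^{\star\mathsf T}$ and $\mathcal W(B)=(w_i^{\mathsf T}Bw_i)_{i=1}^n$, the data are
$$y=\mathcal W(\Psi X^\star\Psi^{\mathsf T})+z .$$
The task is to estimate $X^\star$.

**Assumptions.** The hypotheses are those of [1].

- **A1.** The $w_i$ are independent $\mathsf N(0,I)$ vectors.
- **A2.** The restricted isometry constant $\delta_{2k}$ of $\Psi$ is small. Here $\delta_r$ is the least $\delta\ge0$ such that $\big|\|\Psi x\|_2^2-\|x\|_2^2\big|\le\delta\|x\|_2^2$ for every $r$-sparse $x$.
- **A3.** $\|z\|_2\le\varepsilon$.

**Notation.** For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ are the operator, Frobenius and nuclear norms, while $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise. An index set used as a subscript sets all other entries to zero. A matrix is $r\times r$-sparse if it has at most $r$ nonzero rows and at most $r$ nonzero columns.

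### 1.2 Contributions

Theorem 1 of [1] concerns Algorithm 1 below. It asserts that, under A1–A3, there are absolute constants $C_1',C_2',C_3'>0$ such that for $n\ge C_1'm$, with probability exceeding $1-e^{-C_3'n}$, every output for every target satisfies
$$\|\widehat X-X^\star\|_F\le C_2'\,\varepsilon/\sqrt n. \tag{1}$$
We do not prove that statement, because it is false. We prove the following instead.

- The bound (1) can fail by a factor of order $\sqrt k$, however small the constant in A2 is (Theorem 2).
- With this factor inserted, the statement holds for the same algorithm, assumptions, sample size and probability (Theorem 1(i)).
- The bound (1) holds at full strength after a change to the second stage (Theorem 1(ii)).

### 1.3 Related work

The first stage is PhaseLift. Its accuracy is imported in [1] from Kueng, Rauhut and Terstiege [2], who use the small-ball method. Candès and Li [3] analyze PhaseLift with a dual certificate, isometry estimates for positive semidefinite and rank-two matrices, and a continuity argument. We borrow their idea of forming sums of the matrices $w_iw_i^{\mathsf T}$, with bounded weights, at each point of a net. Centering the weights makes the isometry estimates and the continuity argument unnecessary. The resulting inequality is a null space property of the kind studied in [4]. Sun and Xu [5] obtain explicit stability constants using a uniform empirical process bound. The observation that the error has at most one eigenvalue of a given sign, and the constant $\alpha$ in our Lemma 1, both appear in their work.

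The second stage inverts $\Psi\otimes\Psi$. A Kronecker product is known to inherit only the restricted isometry order of its factors [6], whereas $X^\star$ has up to $k^2$ nonzero entries. We get around this by taking the tensor square of a dual certificate for $x^\star$. The vector facts in Lemma 2 are classical, and we include their proofs. The certificate goes back to [7], the sorting argument follows [8], and the duality between null space inequalities and bounded certificates is in [9].

Applying vector compressive sensing after PhaseLift, as Algorithm 2 does, is the approach of Iwen, Viswanathan and Wang [10]. Other replacements for the second stage appear in [11] and [12]. We know of no earlier counterexample to (1).

## 2 Main Results

### 2.1 Algorithm

Fix an absolute constant $C>0$ and put $\eta=C\varepsilon/\sqrt n$.

**Algorithm 1** (from [1]). Solve, in order,
$$\widehat B\in\operatorname*{argmin}_{B\succeq0}\ \operatorname{trace}B\quad\text{subject to}\quad\|\mathcal W(B)-y\|_2\le\varepsilon, \tag{2}$$
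$$\widehat X\in\operatorname*{argmin}_{X}\ \|X\|_1\quad\text{subject to}\quad\|\Psi X\Psi^{\mathsf T}-\widehat B\|_F\le\eta. \tag{3}$$

**Algorithm 2** (an alternative second stage). Solve (2). Let $\lambda$ be the largest eigenvalue of $\widehat B$, with unit eigenvector $u$. If $\lambda\le\eta$, output $\widetilde X=0$. Otherwise output $\widetilde X=\widehat v\widehat v^{\mathsf T}/\lambda$, where
$$\widehat v\in\operatorname*{argmin}_{v}\ \|v\|_1\quad\text{subject to}\quad\|\Psi v-\lambda u\|_2\le\eta. \tag{4}$$

### 2.2 Accuracy guarantees

**Theorem 1.** *There are absolute constants $C_0,C_1,C_3>0$ with the following property. Assume A1–A3 with $\delta_{2k}\le\frac14$, and let $C\ge C_0$ and $n\ge C_1m$. With probability exceeding $1-e^{-C_3n}$, the following hold simultaneously for all $k$-sparse $x^\star$ and all $z$ satisfying A3.*

*(i) Every output of Algorithm 1 satisfies*
$$\|\widehat X-X^\star\|_F\le59\,C\sqrt k\,\frac{\varepsilon}{\sqrt n}.$$
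*If $\delta_{k+s}\le\frac14$ for an integer $s\in[k,k^2]$, then $\sqrt k$ may be replaced by $k/\sqrt s$.*

*(ii) Every output of Algorithm 2 satisfies*
$$\|\widetilde X-X^\star\|_F\le900\,C\,\frac{\varepsilon}{\sqrt n}.$$

In particular, Algorithm 1 satisfies (1) under the stronger hypothesis $\delta_{k+k^2}\le\frac14$. Under A2 alone, the factor $\sqrt k$ is necessary.

**Theorem 2.** *Fix $\delta\in(0,1)$, $C>0$ and $\beta\in(0,\frac18]$. For every sufficiently large $k$, there are a matrix $\Psi$ with $m\le5k/\delta$ rows and $\delta_{2k}\le\delta$, and a $k$-sparse $x^\star$, with the following property. Assume A1, take any $n\ge C_1m$, and set $\varepsilon=\sqrt n$. Let $F$ be the event that A3 holds and some output of Algorithm 1 satisfies*
$$\|\widehat X-X^\star\|_F\ge\frac{\beta^2\sqrt\delta}{64\,C}\,\sqrt k\,\frac{\varepsilon}{\sqrt n}.$$

*(i) There is a random noise vector, dependent on the $w_i$, for which $F$ has probability at least $\frac14$.*

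*(ii) There is a deterministic noise vector for which $F$ has probability at least $\frac1{16}e^{-128\beta^2n}$.*

Since A3 imposes no independence, part (i) refutes Theorem 1 of [1]. Part (ii) refutes it even if the noise must be fixed before the $w_i$ are drawn: choose $128\beta^2<C_3'$, and then take $k$ and $n$ large.

The faulty step in [1] splits the error outside the support of $X^\star$ into $k\times k$-sparse pieces with $\|E_j\|_\infty\le\|E_{j-1}\|_1/k^2$. Such a splitting need not exist. For a diagonal zero-one matrix with more than $k\ge2$ ones, the right side is at most $1/k$, while the left side equals $1$ for some $j\ge2$.

The sample complexity announced in [1] is unaffected.

**Corollary 1.** *There are absolute constants $c_1,c_2>0$ such that the following holds. Let $\Psi$ have independent $\mathsf N(0,1/m)$ entries with $m\ge c_1k\log\frac{ed}k$. Assume A1, A3, $C\ge C_0$ and $n\ge C_1m$. Then the conclusions of Theorem 1 hold with probability exceeding $1-3e^{-c_2m}$. In particular, both algorithms are then exact when $\varepsilon=0$.*

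*Proof.* Such a matrix has $\delta_{2k}\le\frac14$ with probability at least $1-2e^{-cm}$, for an absolute $c>0$ [13]. Apply Theorem 1 and a union bound. ∎

The matrix in Theorem 2 is not Gaussian. We do not decide whether Algorithm 1 satisfies (1) for Gaussian $\Psi$ with $m\asymp k\log\frac dk\ll d$.

## 3 Proofs

We use the usual sorting bound. Split a vector $h$ into $h_1+h_2+\cdots$, where $h_1$ holds the $s$ largest entries in absolute value, $h_2$ the next $s$, and so on. For $j\ge2$, every entry of $h_j$ has magnitude at most $\|h_{j-1}\|_1/s$. Hence
$$\sum_{j\ge2}\|h_j\|_2\le\|h\|_1/\sqrt s. \tag{5}$$
The same holds for matrices, with the Frobenius norm. Lemmas 1 and 2 are proved after the theorems.

### Proof of Theorem 1

Put $b=\Psi x^\star$ and $H=\widehat B-bb^{\mathsf T}$. On the event of Lemma 1 we have $\|H\|_F\le\eta$. The rest of the proof is deterministic.

**(i)** The first assertion is the case $s=k$ of the second. Let $S$ be the support of $x^\star$, and put $T=S\times S$ and $E=\widehat X-X^\star$. Since $X^\star$ is feasible in (3),
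$$\|\widehat X\|_1\le\|X^\star\|_1,\qquad\|\Psi E\Psi^{\mathsf T}\|_F\le2\eta .$$

Take $v=\Psi^{\mathsf T}q$ from Lemma 2(a), applied to $x^\star$. The matrix $vv^{\mathsf T}$ equals $\operatorname{sign}(X^\star)$ on $T$, and its other entries have magnitude at most $\frac12$. Therefore
$$0\ge\|\widehat X\|_1-\|X^\star\|_1\ge\langle vv^{\mathsf T},E_T\rangle+\|E_{T^c}\|_1\ge q^{\mathsf T}\Psi E\Psi^{\mathsf T}q+\tfrac12\|E_{T^c}\|_1 .$$
It follows that $\|E_{T^c}\|_1\le4\eta\|q\|_2^2\le21k\eta$.

Sort $E_{T^c}$ into groups $E_1,E_2,\dots$ of $s$ entries. By (5),
$$\rho:=\sum_{j\ge2}\|E_j\|_F\le21k\eta/\sqrt s .$$
The matrix $E_T+E_1$ and all the $E_j$ are $(k+s)\times(k+s)$-sparse. For any such matrix $A$, restricted isometry applied to the columns of $A$ and then to the rows of $\Psi A$ gives
$$\tfrac34\|A\|_F\le\|\Psi A\Psi^{\mathsf T}\|_F\le\tfrac54\|A\|_F .$$
By the triangle inequality, $\frac34\|E_T+E_1\|_F\le2\eta+\frac54\rho$. Since $s\le k^2$,
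$$\|E\|_F\le\|E_T+E_1\|_F+\rho\le\tfrac83(\eta+\rho)\le59k\eta/\sqrt s .$$

**(ii)** We have $\frac34\|x^\star\|_2^2\le\|b\|_2^2\le\lambda+\eta$. If $\lambda\le\eta$, the error is $\|x^\star\|_2^2\le3\eta$.

Suppose that $\lambda>\eta$, and put $t=\langle b,u\rangle$. Then
$$t^2\le2\lambda,\qquad\|x^\star\|_2^2\le3\lambda,\qquad|\lambda-t^2|=|u^{\mathsf T}Hu|\le\eta .$$
Since $\lambda u=\Psi(tx^\star)+Hu$, the vector $tx^\star$ is feasible in (4). So $h=\widehat v-tx^\star$ satisfies $\|\Psi h\|_2\le2\eta$, and Lemma 2(b) gives $\|h\|_2\le27\eta$. Finally,
$$\lambda(\widetilde X-X^\star)=(t^2-\lambda)X^\star+t\,(x^\star h^{\mathsf T}+hx^{\star\mathsf T})+hh^{\mathsf T}.$$
The right side has Frobenius norm at most $(3+54\sqrt6+27^2)\lambda\eta\le900\lambda\eta$. ∎

### Proof of Theorem 2

The $k^2$ entries of $X^\star$ share the residual allowed in (3), which keeps the effective $\ell_1$ penalty below $\eta/k$. This is too small to suppress noise along a badly conditioned direction with $O(k)$ coordinates.

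*The construction.* Let
$$L=\lceil2k/\delta\rceil\le4k/\delta,\qquad m=d=k+L,\qquad\sigma=\frac{8C\sqrt L}{\beta k}.$$
Take $k$ so large that $\sigma\le1$ and $e^{-C_3C_1k}\le\frac1{16}$. Let $h$ be the unit vector whose last $L$ entries equal $L^{-1/2}$, and set
$$\Psi=I-(1-\sigma)hh^{\mathsf T}.$$
For $2k$-sparse $x$,
$$0\le\|x\|_2^2-\|\Psi x\|_2^2=(1-\sigma^2)\langle h,x\rangle^2\le\tfrac{2k}L\|x\|_2^2 ,$$
so $\delta_{2k}\le\delta$.

Let $u$ be the normalization of $(k,1,\dots,1,0,\dots,0)$, with support $S=\{1,\dots,k\}$. Then $\|u\|_1\le2$, $u\perp h$, $\Psi u=u$ and $\Psi h=\sigma h$. Set $X^\star=Muu^{\mathsf T}$, where $M$ is large in terms of $k,\delta,C,\beta$. Note that $\eta=C$.

*Step 1: the second stage amplifies the error.* We claim that
$$h^{\mathsf T}\widehat Bu\ge\frac\beta2\quad\Longrightarrow\quad\|\widehat X-X^\star\|_F\ge\frac\beta{4\sigma}\ge\frac{\beta^2\sqrt{\delta k}}{64C}. \tag{6}$$
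Suppose that the premise holds but $E=\widehat X-X^\star$ has $\|E\|_F<\beta/(4\sigma)$. As $M$ is large, all entries of $\widehat X$ on $S\times S$ are positive.

Put $R=\widehat B-\Psi\widehat X\Psi^{\mathsf T}$ and $G=\Psi^{\mathsf T}R\Psi$. Program (3) is strictly feasible because $\Psi$ is onto. The Karush–Kuhn–Tucker conditions therefore say that a nonnegative multiple of $G$ is a subgradient of $\|\cdot\|_1$ at $\widehat X$. Hence every entry of $G$ on $S\times S$ equals $\|G\|_\infty$. On that block $G$ agrees with $R$, so $k\|G\|_\infty\le\|R\|_F\le C$. Thus
$$\sigma\,h^{\mathsf T}Ru=h^{\mathsf T}Gu\le\|G\|_\infty\|h\|_1\|u\|_1\le\frac{2C\sqrt L}k=\frac{\sigma\beta}4 .$$
Since $h^{\mathsf T}X^\star u=0$, we obtain
$$\sigma\,h^{\mathsf T}Eu=h^{\mathsf T}\widehat Bu-h^{\mathsf T}Ru\ge\beta/4 .$$
This contradicts $\|E\|_F<\beta/(4\sigma)$ and proves (6).

*Step 2: the first stage produces such a $\widehat B$.* Define $\theta\in(0,\pi/4)$ by $\sin\theta=\beta/M$, and put
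$$p=u\cos\theta+h\sin\theta,\qquad r=h\cos\theta-u\sin\theta .$$
With $\zeta\sim\mathsf N(0,I_n/16)$ independent of the $w_i$, choose
$$z=a+\zeta,\qquad a=M\,\mathcal W(pp^{\mathsf T}-uu^{\mathsf T}),\qquad\text{so that}\quad y=\mathcal W(Mpp^{\mathsf T})+\zeta .$$
Here $a_i=M\langle w_i,p-u\rangle\langle w_i,p+u\rangle$. The two Gaussian factors are independent, so $\mathsf Ea_i^2=4M^2\sin^2\theta=4\beta^2\le\frac1{16}$. Markov's inequality gives
$$\mathsf P(\|z\|_2>\varepsilon)\le\tfrac18,\qquad\mathsf P(\|\zeta\|_2>\varepsilon)\le\tfrac1{16}.$$

Apply the reflection $O=I-2rr^{\mathsf T}$ to all the $w_i$. This preserves their joint law, and it preserves $y$ because $Op=p$. It sends each solution $\widehat B$ of (2) to $O\widehat BO$, which reverses the sign of $r^{\mathsf T}\widehat Bp$. So with probability at least $\frac12$, either (2) is infeasible or it has a solution with $r^{\mathsf T}\widehat Bp\ge0$. (These events are semialgebraic, hence measurable.)

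Intersect this event with $\{\|z\|_2\le\varepsilon\}$, $\{\|\zeta\|_2\le\varepsilon\}$ and the event of Lemma 1. The intersection has probability at least $\frac12-\frac18-\frac1{16}-\frac1{16}=\frac14$. On it, $Mpp^{\mathsf T}$ is feasible in (2), so some solution has both $r^{\mathsf T}\widehat Bp\ge0$ and $\|\widehat B-Mpp^{\mathsf T}\|_F\le C_0$. For this solution and large $M$,
$$h^{\mathsf T}\widehat Bu=\sin\theta\cos\theta\,\big(p^{\mathsf T}\widehat Bp-r^{\mathsf T}\widehat Br\big)+\cos(2\theta)\,r^{\mathsf T}\widehat Bp\ge\frac{\beta\cos\theta}M(M-2C_0)\ge\frac\beta2 .$$
Together with (6), this proves (i).

*Step 3: deterministic noise.* Regard $F$ as a set of pairs $(w,z)$, where $w=(w_1,\dots,w_n)$. Let $Q$ be the law of $(w,a+\zeta)$ and $P$ the law of $(w,\zeta)$. Conditionally on $w$, the two noise laws are Gaussians that differ by a shift. Their relative entropy is therefore
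$$D(Q\|P)=8\,\mathsf E\|a\|_2^2=32\beta^2n .$$
The log-sum inequality gives $D(Q\|P)\ge Q(F)\log\frac1{P(F)}-\log2$. Since $Q(F)\ge\frac14$, we get $P(F)\ge\frac1{16}e^{-128\beta^2n}$. Under $P$ the noise is independent of $w$, so by Fubini's theorem some fixed $z$ achieves at least this probability. That $z$ satisfies A3 by the definition of $F$. This proves (ii). ∎

The choice $m=d$ is inessential. The proof is unchanged if we pad $u$ and $h$ with zeros and replace $\Psi$ by $\operatorname{diag}(\Psi,\Phi)$, where $\Phi$ has full row rank and $\delta_{2k}(\Phi)\le\delta$. This gives counterexamples with $d$ arbitrarily large and $m=O(k\log\frac{ed}k)$.

### The two lemmas

**Lemma 1.** *Assume A1. There are absolute constants $C_0,C_1,C_3>0$ such that, for $n\ge C_1m$, the following holds with probability exceeding $1-e^{-C_3n}$. For all $b$, $y$ and $\varepsilon$ with $\|\mathcal W(bb^{\mathsf T})-y\|_2\le\varepsilon$, every solution of (2) satisfies*
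$$\|\widehat B-bb^{\mathsf T}\|_F\le C_0\,\varepsilon/\sqrt n .$$

*Proof.* We use two textbook facts [14, Lemmas 5.2 and 5.4, Corollary 5.17].

- There is a set $\mathcal N$ of at most $9^m$ unit vectors such that $\|A\|\le2\max_{u\in\mathcal N}|u^{\mathsf T}Au|$ for all symmetric $m\times m$ matrices $A$.
- (Bernstein's inequality.) Consider $n$ i.i.d. variables, each bounded in magnitude by the square of a standard normal variable. Their average differs from its expectation by more than $t>0$ with probability at most $2e^{-c(t)n}$, where $c(t)>0$ depends only on $t$.

Let $g\sim\mathsf N(0,1)$, let $\mu$ be the median of $g^2$, and put $\phi(t)=\operatorname{sign}(t^2-\mu)$. Then
$$\mathsf E\phi(g)=0,\qquad\alpha:=\mathsf E[\phi(g)g^2]=\mathsf E|g^2-\mu|>0 .$$
For a unit vector $u$, define
$$Y_u=\frac1n\sum_{i=1}^n\phi(\langle w_i,u\rangle)\,w_iw_i^{\mathsf T}.$$
The component of $w_i$ orthogonal to $u$ is centered and independent of $\langle w_i,u\rangle$. Since $\mathsf E\phi(g)=0$, it follows that $\mathsf EY_u=\alpha uu^{\mathsf T}$.

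Apply Bernstein's inequality with $t=\alpha/16$ to $v^{\mathsf T}Y_uv$ for all $u,v\in\mathcal N$. Outside an event of probability at most $2\cdot81^me^{-cn}$,
$$\|Y_u-\alpha uu^{\mathsf T}\|\le\alpha/8\qquad\text{for all }u\in\mathcal N.$$
For suitable $C_1,C_3$, the exceptional probability is below $e^{-C_3n}$. Since $|\langle Y_u,H\rangle|\le\|\mathcal W(H)\|_2/\sqrt n$, every symmetric $H$ now satisfies
$$\|H\|\le2\max_{u\in\mathcal N}|u^{\mathsf T}Hu|\le\frac{2\|\mathcal W(H)\|_2}{\alpha\sqrt n}+\frac14\|H\|_* . \tag{7}$$

Take $H=\widehat B-bb^{\mathsf T}$. Feasibility gives $\|\mathcal W(H)\|_2\le2\varepsilon$, and optimality gives $\operatorname{trace}H\le0$. Also, $H$ has at most one negative eigenvalue, because its quadratic form is nonnegative on $b^\perp$. The last two facts imply $\|H\|_*\le2\|H\|$. By (7),
$$\|H\|_F\le\|H\|_*\le\frac{16\,\varepsilon}{\alpha\sqrt n}.\qquad∎$$

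**Lemma 2.** *Let $\delta_{2k}\le\frac14$, and let $x$ be $k$-sparse with support $S$.*

*(a) There is $q$ with $\|q\|_2\le\frac94\sqrt k$ such that $\Psi^{\mathsf T}q$ equals $\operatorname{sign}(x)$ on $S$ and has entries of magnitude at most $\frac12$ off $S$.*

*(b) If $\|x+h\|_1\le\|x\|_1$, then $\|h\|_2\le\frac{27}2\|\Psi h\|_2$.*

*Proof.* Sort an arbitrary $h\in\mathbb R^d$ into groups $h_1,h_2,\dots$ of $k$ entries. Polarization gives $|\langle\Psi h_1,\Psi h_j\rangle|\le\frac14\|h_1\|_2\|h_j\|_2$ for $j\ge2$. With (5),
$$\tfrac34\|h_1\|_2^2\le\langle\Psi h_1,\Psi h\rangle-\sum_{j\ge2}\langle\Psi h_1,\Psi h_j\rangle\le\|h_1\|_2\Big(\tfrac{\sqrt5}2\|\Psi h\|_2+\frac{\|h\|_1}{4\sqrt k}\Big).$$
Hence
$$\|h_1\|_2\le\tfrac32\|\Psi h\|_2+\frac{\|h\|_1}{3\sqrt k}. \tag{8}$$
Using $\|h_S\|_1\le\sqrt k\|h_1\|_2$ and rearranging gives
$$\|h_S\|_1\le\tfrac94\sqrt k\,\|\Psi h\|_2+\tfrac12\|h_{S^c}\|_1 . \tag{9}$$

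(a) The right side of (9) is $\max_{f\in K}\langle f,h\rangle$ for the compact convex set
$$K=\{\Psi^{\mathsf T}q+r:\ \|q\|_2\le\tfrac94\sqrt k,\ r_S=0,\ \|r\|_\infty\le\tfrac12\}.$$
The left side is at least $\langle\operatorname{sign}(x),h\rangle$, with $\operatorname{sign}(0)=0$. So no hyperplane strictly separates $\operatorname{sign}(x)$ from $K$. Therefore $\operatorname{sign}(x)\in K$, which is the claim.

(b) The hypothesis gives $\|h_{S^c}\|_1\le\|h_S\|_1$, so (9) yields $\|h\|_1\le9\sqrt k\|\Psi h\|_2$. By (5) and (8),
$$\|h\|_2\le\tfrac32\|\Psi h\|_2+\frac{4\|h\|_1}{3\sqrt k}\le\tfrac{27}2\|\Psi h\|_2 .\qquad∎$$
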